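\documentclass[12pt]{amsart}
\usepackage{amssymb, mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\noindent\thethm.\quad}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\oS}{\overline{\mathcal{S}^{0}}}
\newcommand{\cT}{\mathcal{T}_{0}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[A short proof of Sawada's theorem]
{A short proof of Sawada's theorem on decomposition numbers
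of the cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS(\Lambda)$ be a cyclotomic $q$-Schur algebra over a field.
Sawada defined a subalgebra $\cS^0(\Lambda)$ with a quotient
$\oS(\Lambda)$, and proved that the three algebras have the same
decomposition number at any two multipartitions whose corresponding
components have equal sizes. We prove this, for all parameters and all
saturated $\Lambda$, by multiplying a composition series of a Weyl
module by one idempotent. In the same generality we obtain the product
formula for these numbers, directly from Gram matrices.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\sH$ be the Ariki-Koike algebra of type $G(r,1,n)$ over a field $R$,
with parameters $q, Q_1,\dots,Q_r$, and let $\cS(\Lambda)$ be the
cyclotomic $q$-Schur algebra of Dipper, James and Mathas \cite{DJM}. Its
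Weyl modules $W^\la$ and irreducible modules $L^\la$ are indexed by the
set $\Lambda^+$ of $r$-partitions in $\Lambda$. Write
$\alpha(\la)=(|\la^{(1)}|,\dots,|\la^{(r)}|)$.

Building on joint work with Shoji \cite{SawS}, Sawada \cite{Sa}
constructed a subalgebra $\cS^0(\Lambda)$ of $\cS(\Lambda)$, with modules
$Z^{(\la,0)}$ and $L_0^\la$, and a quotient $\oS(\Lambda)$ of
$\cS^0(\Lambda)$, with modules $\overline Z^\la$ and $\overline L^\la$.
His main theorem \cite[Theorems 5.6 and 5.7]{Sa}, together with
\cite[Theorem 4.15]{Sa}, says that for $\la,\mu\in\Lambda^+$
\begin{equation}\label{eq:main}
[\overline Z^\la:\overline L^\mu]=[Z^{(\la,0)}:L_0^\mu]=
\begin{cases}
[W^\la:L^\mu] & \text{if } \alpha(\la)=\alpha(\mu),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For distinct $Q_i$ and a particular choice of $\Lambda$, he combined this
with the theory of modified Ariki-Koike algebras to get
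\begin{equation}\label{eq:product}
[W^\la:L^\mu]=\prod_{k=1}^r\,[W^{\la^{(k)}}:L^{\mu^{(k)}}]
\qquad\text{if } \alpha(\la)=\alpha(\mu),
\end{equation}
where the factors are decomposition numbers of $q$-Schur algebras.

The proof of \eqref{eq:main} in \cite{Sa} first shows that
$\cS^0(\Lambda)$ is standardly based, that $\oS(\Lambda)$ is cellular,
and that $W^\la$ is induced from $Z^{(\la,0)}$. It then obtains two
opposite inequalities, one by inducing a composition series and one by
restricting a composition series. Shoji and Wada \cite{SW} followed this
plan for a family of parabolic subalgebras. They also freed
\eqref{eq:product} from the condition on the $Q_i$, by means of a
structure theorem for the quotient algebra. Wada \cite{W2} extended the
comparison to a class of cellular algebras, adding a subalgebra of Levi
type to the three algebras above. In \cite{W4} he derived
\eqref{eq:product} again, from a presentation of the cyclotomic
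$q$-Schur algebra and restriction to a quantum group.

In this paper we prove \eqref{eq:main} in one step. Let $e$ be the sum of
the weight idempotents for the weights $\nu$ with
$\alpha(\nu)=\alpha(\la)$. Then $Z^{(\la,0)}$ and $\overline Z^\la$ are
both $W^\la e$, and a composition series of $W^\la$, multiplied by $e$,
is a composition series of $W^\la e$ up to repeated terms. The argument
needs no induced modules and no separate inequalities. Nor does it need
a standard basis of $\cS^0(\Lambda)$, the cellularity of $\oS(\Lambda)$,
or a classification of the irreducible modules of either algebra. All
the facts that we assume come from \cite{DJM} and \cite{GL}, and are
stated in Section 1.

The formulas \eqref{eq:main} and \eqref{eq:product} are due to the
authors named above, and truncation by an idempotent is a classical
method; see Green \cite[\S6.2]{G} and Donkin \cite{D}. Bowman and Speyer
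\cite[\S2]{BS} use it to compare a cellular algebra with its
subquotients, on the way to row removal theorems which apply to
cyclotomic $q$-Schur algebras. Our contribution is the description
\eqref{eq:S0} of Sawada's subalgebra, which lets this elementary method
treat all three algebras at once, and a direct route to
\eqref{eq:product}.

The sections are arranged as follows. Section 1 fixes the notation.
In Section 2 we express $\cS^0(\Lambda)$ through idempotents, which makes
it evident that it is an algebra. Section 3 identifies Sawada's modules
with subspaces of $W^\la$ and $L^\la$. In Section 4 we prove
\eqref{eq:main}, and then \eqref{eq:product}.

\section*{Table of contents}

0. Introduction\par
1. Preliminaries on cyclotomic $q$-Schur algebras\par
2. A description of $\cS^0(\Lambda)$ by idempotents\par
3. A relationship among the Weyl modules\par
4. A comparison of decomposition numbers

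\section{Preliminaries on cyclotomic $q$-Schur algebras}

\para\label{p:AK}
Throughout, $R$ is a field and $q,Q_1,\dots,Q_r\in R$ with $q\ne0$. We
keep the conventions of \cite{Sa}. The algebra $\sH$ is generated by
$T_1,\dots,T_n$, subject to
\begin{gather*}
(T_1-Q_1)\cdots(T_1-Q_r)=0,\qquad (T_i-q)(T_i+q^{-1})=0\quad(i\ge2),\\
T_1T_2T_1T_2=T_2T_1T_2T_1,\qquad
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(2\le i<n),
\end{gather*}
and $T_iT_j=T_jT_i$ for $|i-j|\ge2$. The elements $T_2,\dots,T_n$
generate the Iwahori-Hecke algebra $\sH_n$, with basis
$\{T_w\mid w\in\Sym_n\}$, where $T_i$ corresponds to the transposition
$(i-1,i)$. The elements $L_k=T_k\cdots T_2T_1T_2\cdots T_k$ commute with
one another. If $i\ge2$, $k\ne i-1$ and $c\in R$, then $T_i$ commutes
with $(L_1-c)\cdots(L_k-c)$; see \cite[\S2]{DJM}.

\para
For an $r$-composition $\mu=(\mu^{(1)},\dots,\mu^{(r)})$ of $n$, put
\[
\alpha(\mu)=(|\mu^{(1)}|,\dots,|\mu^{(r)}|),\qquad
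\ba(\mu)=(a_1(\mu),\dots,a_r(\mu)),
\]
where $a_s(\mu)=\sum_{k<s}|\mu^{(k)}|$. Each of these two tuples
determines the other. The dominance relation $\la\unrhd\mu$ means that
$a_s(\la)+\sum_{j\le i}\la^{(s)}_j\ge a_s(\mu)+\sum_{j\le i}\mu^{(s)}_j$
for all $s$ and $i$. We order the tuples $\ba$ componentwise, and write
$\ba>\ba'$ if $\ba\ge\ba'$ and $\ba\neq\ba'$. Clearly
\begin{equation}\label{eq:mono}
\la\unrhd\mu\quad\Longrightarrow\quad\ba(\la)\ge\ba(\mu).
\end{equation}
With $\Sym_\mu$ the Young subgroup of $\mu$, let
\[
x_\mu=\sum_{w\in\Sym_\mu}q^{l(w)}T_w,\qquad
u_\mu^+=\prod_{s=2}^r\prod_{k=1}^{a_s(\mu)}(L_k-Q_s),\qquad
m_\mu=u_\mu^+x_\mu,
\]
and put $M^\mu=m_\mu\sH$. Fix a finite set $\Lambda$ of $r$-compositions
of $n$ which is \emph{saturated}: it contains every $r$-partition that
dominates one of its elements. Let $\Lambda^+$ be the set of
$r$-partitions in $\Lambda$. The cyclotomic $q$-Schur algebra is
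\[
\cS=\cS(\Lambda)=\End_{\sH}\Big(\bigoplus_{\mu\in\Lambda}M^\mu\Big).
\]
The projections $\vf_\mu$ onto the summands $M^\mu$ are orthogonal
idempotents with sum $1$.

Let $\la$ be an $r$-partition. A $\la$-tableau of type $\mu$ is a filling
of the diagram of $\la$ in which each pair $(i,s)$ occurs $\mu_i^{(s)}$
times. Order the pairs first by $s$ and then by $i$. The tableau is
\emph{semistandard} if its rows increase weakly, its columns increase
strictly, and $(i,s)$ occurs only in the first $s$ components. The set
$\cT(\la,\mu)$ of these tableaux is empty unless $\la\unrhd\mu$. Put
$\cT(\la)=\bigcup_{\mu\in\Lambda}\cT(\la,\mu)$.

Let $\ft^\mu$ be the diagram of $\mu$ filled with $1,\dots,n$ row by row,
one component after another. For a standard $\la$-tableau $\ft$, define
$d(\ft)\in\Sym_n$ by $\ft=\ft^\la d(\ft)$. Form $\mu(\ft)$ by changing
each entry $j$ of $\ft$ to $(i,s)$, where $j$ lies in row $i$ of
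component $s$ of $\ft^\mu$. For $S\in\cT(\la,\mu)$ and
$T\in\cT(\la,\nu)$ put
\begin{equation}\label{eq:mST}
m_{ST}=\sum_{\mu(\fs)=S,\ \nu(\ft)=T}
q^{l(d(\fs))+l(d(\ft))}\,T_{d(\fs)^{-1}}\,m_\la\,T_{d(\ft)},
\end{equation}
where $\fs$ and $\ft$ run over standard $\la$-tableaux. The only element
of $\cT(\la,\la)$ is $T^\la=\la(\ft^\la)$, and $m_{T^\la T^\la}=m_\la$.

\begin{thm}[{\cite[Theorem 6.6]{DJM}}]\label{thm:DJM}
For $\la\in\Lambda^+$, $\mu,\nu\in\Lambda$, $S\in\cT(\la,\mu)$ and
$T\in\cT(\la,\nu)$, there is an element
$\vf_{ST}\in\vf_\mu\cS\vf_\nu$ with $\vf_{ST}(m_\nu h)=m_{ST}h$ for
$h\in\sH$. These elements form a basis of $\cS$, and
$\vf_{ST}\mapsto\vf_{TS}$ defines an anti-automorphism. For $x\in\cS$,
\begin{equation}\label{eq:cell}
\vf_{ST}\,x\equiv\sum_{U\in\cT(\la)}c_U\,\vf_{SU}\mod\cS^{\vee\la},
\end{equation}
where the $c_U\in R$ do not depend on $S$, and $\cS^{\vee\la}$ is
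spanned by the basis elements of shapes $\kappa\rhd\la$.
\end{thm}

In particular, the basis elements whose shapes lie in an upward closed
subset of $\Lambda^+$ span a two-sided ideal. Examples are
$\cS^{\vee\la}$ and the ideal $\cS^{\unrhd\la}$ given by the shapes
$\kappa\unrhd\la$. Note also that $\vf_{T^\la T^\la}=\vf_\la$.

\para
All modules are right modules. The Weyl module
$W^\la\subset\cS/\cS^{\vee\la}$ has the basis
$\vf_T=\vf_{T^\la T}+\cS^{\vee\la}$, $T\in\cT(\la)$. It carries the
symmetric bilinear form given by
\begin{equation}\label{eq:form}
\vf_{T^\la S}\,\vf_{TT^\la}\equiv\langle\vf_S,\vf_T\rangle\,\vf_\la
\mod\cS^{\vee\la}.
\end{equation}
The radical $\rad W^\la$ of this form is a submodule, and the quotients
$L^\la=W^\la/\rad W^\la$, $\la\in\Lambda^+$, are a complete set of
pairwise non-isomorphic irreducible $\cS$-modules (\cite[\S6]{DJM},
\cite[Theorem 3.4]{GL}).

The weight space $W^\la\vf_\nu$ has the basis
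$\{\vf_T\mid T\in\cT(\la,\nu)\}$. By \eqref{eq:form}, distinct weight
spaces are orthogonal and $\langle\vf_{T^\la},\vf_{T^\la}\rangle=1$.
Hence
\begin{equation}\label{eq:weights}
L^\la\vf_\la\ne0,\qquad\text{and}\qquad
L^\la\vf_\nu\ne0\ \Longrightarrow\ \la\unrhd\nu.
\end{equation}
If $L^\mu$ is a composition factor of $W^\la$, it follows that
$W^\la\vf_\mu\ne0$. Thus
\begin{equation}\label{eq:tri}
[W^\la:L^\mu]\ne0\ \Longrightarrow\ \la\unrhd\mu.
\end{equation}

\section{A description of $\cS^0(\Lambda)$ by idempotents}

\para
Consider the following two conditions on a basis element $\vf_{ST}$,
where $S\in\cT(\la,\mu)$ and $T\in\cT(\la,\nu)$:
\[
\text{(A)}\quad\ba(\mu)=\ba(\nu),\qquad\qquad
\text{(B)}\quad\ba(\la)>\ba(\mu).
\]
By definition \cite{Sa}, $\cS^0=\cS^0(\Lambda)$ is spanned by the basis
elements satisfying (A) or (B), and $\cS^{00}$ by those satisfying (B).

For each tuple $\ba\in\ba(\Lambda)$, put
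\[
e_\ba=\sum_{\mu\in\Lambda,\ \ba(\mu)=\ba}\vf_\mu,
\]
and let $\cJ_\ba$ be the span of the basis elements of shapes $\la$ with
$\ba(\la)>\ba$. The $e_\ba$ are orthogonal idempotents with sum $1$. By
\eqref{eq:mono}, each $\cJ_\ba$ is a two-sided ideal of $\cS$.

\begin{prop}\label{prop:S0}
Let $\cD=\bigoplus_\ba e_\ba\cS e_\ba$. Then
\begin{equation}\label{eq:S0}
\cS^{00}=\bigoplus_\ba e_\ba\cJ_\ba,\qquad \cS^0=\cD+\cS^{00}.
\end{equation}
Hence $\cS^0$ is a subalgebra of $\cS$ containing every $\vf_\mu$, and
$\cS^{00}$ is a two-sided ideal of $\cS^0$.
\end{prop}

\begin{proof}
Since $\vf_{ST}\in\vf_\mu\cS\vf_\nu$, the basis elements satisfying (A)
span $\cD$, and those satisfying (B) with $\ba(\mu)=\ba$ span
$e_\ba\cJ_\ba$. This gives \eqref{eq:S0}. Now $\cD$ is a subalgebra
containing every $\vf_\mu$, and each $e_\ba\cJ_\ba$ is a right ideal of
$\cS$ which is stable under left multiplication by $\cD$. The remaining
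assertions follow.
\end{proof}

We put $\oS=\oS(\Lambda)=\cS^0/\cS^{00}$. The algebra $\cD$ is the
subalgebra of Levi type considered in \cite{W2}.

\section{A relationship among the Weyl modules}

\para
Sawada's modules are defined as follows. For $\la\in\Lambda^+$, let
$\cT^+(\la)$ be the union of the sets $\cT(\la,\nu)$ with
$\nu\in\Lambda$ and $\ba(\nu)=\ba(\la)$. If $T\in\cT^+(\la)$, then
$\vf_{T^\la T}$ and $\vf_{TT^\la}$ satisfy (A) but not (B). Let $K$ be
one of the two ideals
\[
K_0=(\cS^0\cap\cS^{\vee\la})+(\cS^{00}\cap\cS^{\unrhd\la}),\qquad
\overline K=(\cS^0\cap\cS^{\vee\la})+\cS^{00}
\]
of $\cS^0$. In the notation of \cite{Sa},
$K_0=\cS_0^{\vee(\la,0)}$ and
$\overline K/\cS^{00}=\overline{\cS_0}^{\vee\la}$.

The ideal $K$ is spanned by basis elements other than the
$\vf_{T^\la T}$ with $T\in\cT^+(\la)$, so the cosets $\vf_{T^\la T}+K$
are linearly independent. Their span is $Z^{(\la,0)}$ if $K=K_0$, and
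$\overline Z^\la$ if $K=\overline K$. It carries the bilinear form
defined by \eqref{eq:form} with $K$ in place of $\cS^{\vee\la}$. The
quotient by the radical of this form is $L_0^\la$, respectively
$\overline L^\la$. The proof of the next lemma also shows that these
forms are well defined and that all four spaces are modules.

\begin{lem}\label{lem:trunc}
Let $\la\in\Lambda^+$, $\ba=\ba(\la)$ and $e=e_\ba$.
\begin{enumerate}
\item If the $\cS$-module $V$ is a subquotient of $W^\la$, then $Ve$ is
an $\cS^0$-submodule of $V$ annihilated by $\cS^{00}$.
\item There are isomorphisms of $\cS^0$-modules
\[
Z^{(\la,0)}\simeq\overline Z^\la\simeq W^\la e,\qquad
L_0^\la\simeq\overline L^\la\simeq L^\la e.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $x\in\cJ_\ba$, then $\vf_{T^\la T}\,x$ lies in $\cJ_\ba$ for every
$T\in\cT(\la)$, so it involves no basis element of shape $\la$. By
\eqref{eq:cell}, $\cJ_\ba$ annihilates $W^\la$, and hence $V$. Now
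\eqref{eq:S0} gives $Ve\cS^{00}=Ve\cJ_\ba=0$ and
$Ve\cD=Ve\cS e\subset Ve$.

(ii) The space $W^\la e$ has the basis $\{\vf_T\mid T\in\cT^+(\la)\}$.
Take $S,T\in\cT^+(\la)$ and $x\in\cS^0$. By (i) we can write
$\vf_Tx=\sum_{U\in\cT^+(\la)}c_U\vf_U$. The elements
\[
\vf_{T^\la T}\,x-\sum_{U\in\cT^+(\la)}c_U\vf_{T^\la U},\qquad
\vf_{T^\la S}\,\vf_{TT^\la}-\langle\vf_S,\vf_T\rangle\vf_\la
\]
lie in $\cS^{\vee\la}$. They also lie in the algebra $\cS^0$, and
therefore in $K$. So for either choice of $K$, the linear bijection
$\vf_T\mapsto\vf_{T^\la T}+K$ respects the action of $\cS^0$ and the
forms. This gives the first pair of isomorphisms.

Since $W^\la e$ is orthogonal to $W^\la(1-e)$, the radical of the form on
$W^\la e$ is $W^\la e\cap\rad W^\la$. This is the kernel of the
surjection $W^\la e\to L^\la e$, and the second pair follows.
\end{proof}

\begin{lem}\label{lem:simple}
The $\cS^0$-modules $L_0^\mu$, $\mu\in\Lambda^+$, are irreducible and
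pairwise non-isomorphic.
\end{lem}

\begin{proof}
Identify $L_0^\mu$ with $L^\mu e$, where $e=e_{\ba(\mu)}$. Then
$L_0^\mu\vf_\mu=L^\mu\vf_\mu\ne0$. If $0\ne v\in L^\mu e$, then
$v\cS^0\supset ve\cS e=v\cS e=L^\mu e$, so $L_0^\mu$ is irreducible. If
$L_0^\mu\simeq L_0^\nu$, then $L^\nu\vf_\mu\ne0$ and $L^\mu\vf_\nu\ne0$,
so $\mu=\nu$ by \eqref{eq:weights}.
\end{proof}

\section{A comparison of decomposition numbers}

We come to the main theorem.

\begin{thm}[Sawada]\label{thm:main}
For all $\la,\mu\in\Lambda^+$,
\[
[\overline Z^\la:\overline L^\mu]=[Z^{(\la,0)}:L_0^\mu]=
\begin{cases}
[W^\la:L^\mu] & \text{if } \alpha(\la)=\alpha(\mu),\\
0 & \text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
Put $e=e_{\ba(\la)}$. Take a composition series
$0=W_0\subset\dots\subset W_l=W^\la$, with
$W_i/W_{i-1}\simeq L^{\mu_i}$. By Lemma \ref{lem:trunc} (i),
\begin{equation}\label{eq:chain}
0=W_0e\subset W_1e\subset\dots\subset W_le=W^\la e
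\end{equation}
is a chain of $\cS^0$-modules, and also of $\oS$-modules. Since
$W_ie\cap W_{i-1}=W_{i-1}e$, its $i$-th factor is $L^{\mu_i}e$.

If $\ba(\mu_i)=\ba(\la)$, this factor is
$L_0^{\mu_i}\simeq\overline L^{\mu_i}$ by Lemma \ref{lem:trunc} (ii). All
other factors vanish. Indeed, if $L^{\mu_i}e\ne0$, then \eqref{eq:tri}
and \eqref{eq:weights} give $\la\unrhd\mu_i\unrhd\nu$ for some $\nu$ with
$\ba(\nu)=\ba(\la)$, and \eqref{eq:mono} forces $\ba(\mu_i)=\ba(\la)$.

By Lemma \ref{lem:simple}, deleting the repeated terms of
\eqref{eq:chain} leaves a composition series of
$W^\la e\simeq Z^{(\la,0)}\simeq\overline Z^\la$. In it,
$L_0^\mu\simeq\overline L^\mu$ occurs once for each $i$ with $\mu_i=\mu$
if $\ba(\mu)=\ba(\la)$, and does not occur otherwise.
\end{proof}

\begin{rem}
The only property of the map $\ba$ used in Sections 2 and 3 and in this
proof is \eqref{eq:mono}. We may therefore keep any fixed subset of its
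coordinates. The same proof then gives the parabolic version
\cite[Theorem 3.13]{SW} for our $\Lambda$.
\end{rem}

\para
We turn to the product formula. Fix non-negative integers
$\alpha=(n_1,\dots,n_r)$ with sum $n$. For each $k$, let $\Lambda_k$ be a
saturated set of compositions of $n_k$ containing all partitions of
$n_k$, for instance the set of compositions with $m_k\ge n$ parts. The
case $r=1$ of Section 1, in which $m_\sigma=x_\sigma$, defines the
$q$-Schur algebra $\cS(\Lambda_k)$ and its modules $W^\sigma$ and
$L^\sigma$. When $n_k=0$, all of these are $R$.

Identify $\sH_\alpha=\sH_{n_1}\otimes\dots\otimes\sH_{n_r}$ with the span
in $\sH$ of the $T_w$ with $w\in\Sym_{n_1}\times\dots\times\Sym_{n_r}$.
The element $u=u_\mu^+$ is the same for all $\mu$ with
$\alpha(\mu)=\alpha$, and it commutes with $\sH_\alpha$ by \ref{p:AK}.

Let $\kappa,\mu,\nu$ be $r$-partitions with
$\alpha(\kappa)=\alpha(\mu)=\alpha(\nu)=\alpha$, and let
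$S\in\cT(\kappa,\mu)$. The $n_1+\dots+n_k$ entries $(i,s)$ with $s\le k$
lie in the first $k$ components of $S$, so they fill those components.
Hence the $k$-th component $S^{(k)}$ has only entries of the form
$(i,k)$, and taking components is a bijection
\begin{equation}\label{eq:bij}
\cT(\kappa,\mu)\simeq
\cT(\kappa^{(1)},\mu^{(1)})\times\dots\times\cT(\kappa^{(r)},\mu^{(r)}).
\end{equation}
A standard tableau $\fs$ with $\mu(\fs)=S$ therefore has the entries
$a_k+1,\dots,a_k+n_k$ in its $k$-th component, where $a_k=a_k(\mu)$.
Subtracting $a_k$ identifies such $\fs$ with the tuples of standard
tableaux $\fs_k$ satisfying $\mu^{(k)}(\fs_k)=S^{(k)}$, and then
$d(\fs)=(d(\fs_1),\dots,d(\fs_r))$. So the sum \eqref{eq:mST} factors.
For $T\in\cT(\kappa,\nu)$ we obtain (compare \cite[\S4]{SW})
\begin{equation}\label{eq:factor}
m_\nu=u\cdot\bigotimes_k x_{\nu^{(k)}},\qquad
m_{ST}=u\cdot\bigotimes_k m_{S^{(k)}T^{(k)}}.
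\end{equation}

Wada \cite[\S1]{W1} deduced the following identity, for the form on
$\overline Z^\la$, from the structure theorem of \cite{SW}. We check it
directly.

\begin{lem}\label{lem:gram}
Let $\la,\nu\in\Lambda^+$ with $\alpha(\la)=\alpha(\nu)=\alpha$. For
$S,T\in\cT(\la,\nu)$,
\[
\langle\vf_S,\vf_T\rangle
=\prod_{k=1}^r\langle\vf_{S^{(k)}},\vf_{T^{(k)}}\rangle .
\]
\end{lem}

\begin{proof}
Write $E=T^\la$, so that $E^{(k)}=T^{\la^{(k)}}$. In $\cS(\Lambda_k)$,
expand
\[
\vf_{E^{(k)}S^{(k)}}\,\vf_{T^{(k)}E^{(k)}}
=\sum_{X,Y}c_k(X,Y)\,\vf_{XY},
\]
where $X,Y$ are semistandard of type $\la^{(k)}$ and have a common shape.
Since $m_{T^{(k)}E^{(k)}}\in M^{\nu^{(k)}}$, there is $h_k\in\sH_{n_k}$
with $m_{T^{(k)}E^{(k)}}=x_{\nu^{(k)}}h_k$. Evaluating the expansion at
$x_{\la^{(k)}}$ gives
\[
m_{E^{(k)}S^{(k)}}\,h_k=\sum_{X,Y}c_k(X,Y)\,m_{XY}.
\]
Put $h=h_1\otimes\dots\otimes h_r$. By \eqref{eq:factor} we have
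$m_{TE}=m_\nu h$, and
\[
(\vf_{ES}\,\vf_{TE})(m_\la)=m_{ES}\,h=\sum_{U,V}c(U,V)\,m_{UV},
\]
where $c(U,V)=\prod_kc_k(U^{(k)},V^{(k)})$ and $U,V\in\cT(\kappa,\la)$
for $r$-partitions $\kappa$ with $\alpha(\kappa)=\alpha$. The $\kappa$
which occur dominate $\la$, so they lie in $\Lambda^+$. An element of
$\vf_\la\cS\vf_\la$ is determined by its value at $m_\la$, and hence
$\vf_{ES}\,\vf_{TE}=\sum c(U,V)\,\vf_{UV}$. By \eqref{eq:form}, the two
sides of the asserted identity are $c(E,E)$ and
$\prod_kc_k(E^{(k)},E^{(k)})$, which are equal.
\end{proof}

Decomposition numbers can be recovered from the ranks of Gram matrices in
a well-known way (see, for example, \cite[\S8]{W3}). This yields the
product formula, which includes \cite[Corollary 5.10]{Sa}.

\begin{thm}
Let $\Lambda$ be any saturated set, and let $Q_1,\dots,Q_r$ be arbitrary.
If $\la,\mu\in\Lambda^+$ and $\alpha(\la)=\alpha(\mu)$, then
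\[
[W^\la:L^\mu]=\prod_{k=1}^r\,[W^{\la^{(k)}}:L^{\mu^{(k)}}].
\]
\end{thm}

\begin{proof}
Put $\alpha=\alpha(\la)$. Among the $r$-partitions $\kappa$ with
$\alpha(\kappa)=\alpha$, dominance is the same as dominance in every
component. So by \eqref{eq:tri} both sides vanish unless $\la\unrhd\mu$,
which we now assume. Let $I$ be the set of $r$-partitions $\kappa$ of $n$
with $\la\unrhd\kappa\unrhd\mu$. Then $I\subset\Lambda^+$ by saturation,
and $\alpha(\kappa)=\alpha$ on $I$ by \eqref{eq:mono}. Hence
$I=I_1\times\dots\times I_r$, where $I_k$ is the set of partitions of
$n_k$ between $\la^{(k)}$ and $\mu^{(k)}$.

Consider the matrices
\[
N=\big(\dim W^\kappa\vf_\nu\big),\qquad
D=\big([W^\kappa:L^\nu]\big),\qquad
P=\big(\dim L^\kappa\vf_\nu\big),
\]
indexed by $\kappa,\nu\in I$, and the corresponding matrices
$N_k,D_k,P_k$ of $\cS(\Lambda_k)$, indexed by $I_k$. For
$\kappa,\nu\in I$ we have
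\[
\dim W^\kappa\vf_\nu
=\sum_{\tau\in\Lambda^+}[W^\kappa:L^\tau]\,\dim L^\tau\vf_\nu,
\]
and a non-zero term has $\kappa\unrhd\tau\unrhd\nu$, so that $\tau\in I$.
Thus $N=DP$, and likewise $N_k=D_kP_k$. By \eqref{eq:weights}, $P$ and
the $P_k$ are triangular and invertible over $\mathbb Q$.

By \eqref{eq:bij}, $N$ is the Kronecker product $\bigotimes_kN_k$. Since
distinct weight spaces are orthogonal, $\dim L^\kappa\vf_\nu$ is the rank
of the Gram matrix of $W^\kappa\vf_\nu$. Ranks multiply under Kronecker
products, so Lemma \ref{lem:gram} gives $P=\bigotimes_kP_k$. Therefore
$D=NP^{-1}=\bigotimes_kD_k$. The $(\la,\mu)$-entry of this equality is
the assertion.
\end{proof}

\end{document}
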